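\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ps}{\mathcal{P}_{<\infty}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Compact subsets of $\Ps(\N)$]{A short proof of Leung's theorem on
compact subsets of $\Ps(\N)$, with applications to symmetric subspaces
of $C(\al)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung described the compact hereditary families of finite subsets of $\N$
by a hierarchy of Schreier type. We prove his theorem by reading the
required decomposition of a set from the Cantor normal forms of the ranks
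of its initial segments. Short proofs are also given of his two
applications: (1) the determination of the symmetric sequence spaces
contained in $C(\om^\om)$, and (2) the determination of the Orlicz spaces
$h_M$ contained in some $C(K)$ with $K$ countable and compact.
\end{abstract}

\maketitle

Write $\Ps(\N)$ for the family of finite subsets of $\N=\{1,2,\dots\}$,
topologized as a subspace of $2^\N$. Leung \cite{L} introduced a hierarchy
$(\A^f_\beta)$ of subsets of $\Ps(\N)$ and showed that a compact hereditary
family $K$ with $K^{(\om^\beta+1)}=\emptyset$, once restricted to a suitable
infinite set, is contained in some $\A^f_\beta$. He used this to characterize
the symmetric sequence spaces that embed into $C(\om^\om)$, and the Orlicz
sequence spaces that embed into $C(\al)$ for a countable ordinal $\al$.
This paper gives simpler proofs of all three results.

The main theorem is proved in \S\ref{des}. The argument in \cite{L} is an
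induction on $\beta$ with a second induction inside its successor step. It
diagonalizes over infinite sets and functions at every stage, and it rests on
a monotonicity theorem for the hierarchy. Here the infinite set is chosen
once, so that the ranks of the initial segments of any member of $K$
decrease strictly. The digits in the Cantor normal forms of these ranks then
show where to cut the set. We need neither monotonicity nor heredity of the
families $\A^f_\beta$, and $K$ need not be hereditary. In \S\ref{bf}, an explicit
formula replaces the transfinite construction of the approximating
sequences used to define the hierarchy.

The applications occupy \S\S\ref{emb}--\ref{subsp}. For Orlicz spaces, a
greedy choice of scalars (Lemma \ref{greedy}) replaces the transfinite blocks
of \cite{L}, and the hierarchy is needed only at its first level.

Several ideas come from earlier work. Lemmas \ref{norm} and \ref{cut} are
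analogues, for the families $\A^f_\beta$, of the norm property and the
Estimation Lemma in the theory of $\al$-large sets. These are due to Ketonen
and Solovay \cite{KS} and to Bigorajska and Kotlarski \cite{BK}; Marcone,
Montalb\'an and Volpi \cite[\S 2.1]{MMV} treat general systems of fundamental
sequences. The formula in \S\ref{bf} follows Buchholz, Cichon and Weiermann
\cite{BCW}. Ranking finite sets, and studying a weakly null sequence through
the sets of indices at which it is large, are standard devices
\cite{AA,AMT}. Lemma \ref{greedy} is a variant of Pt\'ak's lemma \cite{P}, and
its proof adapts the greedy selection that Leung \cite{L2} used to exhibit
Orlicz spaces with no polyhedral renorming. Other comparisons between
hereditary families and Schreier families are found in the dichotomies of
Judd \cite{J}, Gasparis \cite{G} and Farmaki \cite{F}, and the embedding
problem is pursued in \cite{LTa}. None of these results is assumed below.

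Our notation is that of \cite{L}. The derived sets of a space $L$ are
$L^{(\xi)}$. For an ordinal $\xi$, $C(\xi)$ means $C([0,\xi])$. For nonempty
$A,B\subseteq\N$, $A<B$ means $\max A<\min B$. We use the theorem of
Mazurkiewicz and Sierpi\'nski \cite{MS}: if the last nonempty derived set of
a countable compact Hausdorff space $L$ is $L^{(\xi)}$, and it has $n$ points,
then $L$ is homeomorphic to $[1,\om^\xi\cdot n]$.

Banach spaces are real, and ``embeds'' means ``is isomorphic to a subspace
of''. The finitely supported sequences form the space $c_{00}$, and $a^*$ is
the decreasing rearrangement of $(|a_k|)$. In \S\S\ref{emb}--\ref{subsp}, $E$
is a Banach space with a symmetric basis $(e_k)$, and $\sum a_ke_k$ is
identified with $a=(a_k)$. After an equivalent renorming, the basis is
normalized and $1$-symmetric \cite[\S 3a]{LT}. Thus $\|a\|=\|a^*\|$, the norm
increases with $|a|$, and $\|a\|_\infty\le\|a\|\le\|a\|_1$. The dual norm
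$\|\cdot\|'$ has the same properties on $c_{00}$.

\section{Compact families and Cantor normal forms}\label{des}

Fix a countable limit ordinal $\al$, and let $I_\al$ be the set of limit
ordinals below $\al$. Let $b:I_\al\times\N\to\al$ be any function such that
\begin{enumerate}
\item[(b1)] $b(\gamma,n)$ increases strictly to $\gamma$ as $n\to\infty$;
\item[(b2)] if $\gamma,\gamma'\in I_\al$ and $b(\gamma',n)<\gamma<\gamma'$,
then $b(\gamma',n)<b(\gamma,1)$.
\end{enumerate}
Let $\F$ be the set of strictly increasing maps $f:\N\to\N$. For $f\in\F$ and
$\gamma<\al$, the family $\A^f_\gamma$ contains $\emptyset$, and its nonempty
members are determined as follows.
\begin{itemize}
\item $A\in\A^f_0$ if $|A|=1$.
\item $A\in\A^f_{\gamma+1}$ if $A$ is the union of at most $f(\min A)$ sets
$A_1<\dots<A_k$ from $\A^f_\gamma$.
\item For $\gamma\in I_\al$, $A\in\A^f_\gamma$ if
$A\in\A^f_{b(\gamma,f(\min A))}$.
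\end{itemize}

Call a family $(A_s)_{s\in L}$ of finite subsets of $\N$ \emph{upper
semicontinuous} if $L$ is a nonempty compact Hausdorff space and
$\{s:n\in A_s\}$ is closed for each $n$. Every nonempty compact
$K\subseteq\Ps(\N)$ is an example, with $L=K$ and $A_s=s$. So the following
theorem contains \cite[Theorem 3]{L}.

\begin{thm}\label{sets}
Let $(A_s)_{s\in L}$ be upper semicontinuous, and suppose that
$L^{(\om^\beta+1)}=\emptyset$, where $\beta<\al$. For every infinite
$C\subseteq\N$, there are an infinite $B\subseteq C$ and $f\in\F$ such that
$A_s\cap B\in\A^f_\beta$ for all $s\in L$.
\end{thm}

Denote by $d_\delta(\xi)$ the coefficient of $\om^\delta$ in the Cantor normal
form of an ordinal $\xi$, and call it the \emph{digit of $\xi$ at position
$\delta$}. Only finitely many digits of $\xi$ are nonzero. Of two distinct
ordinals, the larger has the larger digit at the highest position where they
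differ.

\begin{lem}\label{norm}
For each ordinal $\xi$ there is $N(\xi)\in\N$ such that, if $n\ge N(\xi)$, then
\begin{enumerate}
\item every digit of $\xi$ is less than $n$;
\item $d_\delta(\xi)=0$ whenever $\gamma\in I_\al$ and
$b(\gamma,n)\le\delta<\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\xi$ has finitely many nonzero digits, it suffices to fix $\delta$ and
show that the set
$\Gamma_n=\{\gamma\in I_\al:b(\gamma,n)\le\delta<\gamma\}$ is empty for large
$n$. By (b1), these sets decrease and have empty intersection. By (b2),
$\gamma\mapsto b(\gamma,1)$ is strictly decreasing on $\Gamma_1$. There is no
infinite descending sequence of ordinals, so $\Gamma_1$ is finite, and the
claim follows.
\end{proof}

\begin{lem}\label{cut}
Let $f\in\F$, let $A=\{a_1<\dots<a_l\}\subseteq\N$, and let
$\xi_1>\dots>\xi_l$ be ordinals with $N(\xi_i)\le f(a_i)$ for all $i$. If
$\gamma<\al$ and the $\xi_i$ have the same digit at each position
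$\delta\ge\gamma$, then $A\in\A^f_\gamma$.
\end{lem}

\begin{proof}
We may assume $l\ge1$, and we use induction on $\gamma$. If $\gamma=0$, the
$\xi_i$ are all equal, so $l=1$.

Suppose $\gamma=\delta+1$. The $\xi_i$ decrease and agree above position
$\delta$, so Lemma \ref{norm}(1) gives
\[ f(a_1)>d_\delta(\xi_1)\ge d_\delta(\xi_2)\ge\dots\ge d_\delta(\xi_l)\ge0. \]
Grouping the $a_i$ by the value of $d_\delta(\xi_i)$ cuts $A$ into at most
$f(a_1)$ successive pieces. Each piece is in $\A^f_\delta$ by induction. Hence
$A\in\A^f_\gamma$.

Suppose $\gamma$ is a limit, and put $\gamma'=b(\gamma,f(a_1))$. By Lemma
\ref{norm}(2), the digits of $\xi_1$ vanish on $[\gamma',\gamma)$. So do those
of each $\xi_i$, for otherwise $\xi_i>\xi_1$. By induction,
$A\in\A^f_{\gamma'}$, which says that $A\in\A^f_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}]
For $A\in\Ps(\N)$, the set $L_A=\{s\in L:A\subseteq A_s\}$ is closed. Let $H$
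consist of those $A$ for which $L_A\ne\emptyset$. If $A\in H$, compactness
gives a largest ordinal $r(A)\le\om^\beta$ such that $L_A$ meets $L^{(r(A))}$.
The intersection is compact and has no limit point, so it is finite. Choose
$m(A)\in\N$ larger than every element of $A_s$, for each $s$ in this
intersection. If $n>m(A)$, then $L_{A\cup\{n\}}$ misses $L^{(r(A))}$. Thus
\begin{equation}\label{drop}
r(A\cup\{n\})<r(A)\qquad\text{whenever $n>m(A)$ and $A\cup\{n\}\in H$.}
\end{equation}

Choose $B=\{c_1<c_2<\cdots\}\subseteq C$ so that $c_k>m(A)$ for all $A\in H$
contained in $\{c_1,\dots,c_{k-1}\}$. Choose $f\in\F$ so that
$f(\max A)\ge N(r(A))$ for all nonempty $A\in H$. Each term $c_k$ and each
value $f(n)$ is subject to only finitely many conditions.

Given $s\in L$, write $A_s\cap B=\{a_1<\dots<a_l\}$. Its initial segments are
in $H$, so we may put $\xi_i=r(\{a_1,\dots,a_i\})$. Then $N(\xi_i)\le f(a_i)$,
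and \eqref{drop} gives
\[ \om^\beta\ge r(\emptyset)>\xi_1>\dots>\xi_l. \]
In particular, all digits of the $\xi_i$ at positions $\ge\beta$ are zero. By
Lemma \ref{cut}, $A_s\cap B\in\A^f_\beta$.
\end{proof}

\noindent\emph{Remark}. The set $B$ depends only on $C$ and the family $(A_s)$.
It serves for every choice of $b$.

\section{A formula for the function $b$}\label{bf}

Theorem \ref{sets} holds for every $b$ satisfying (b1) and (b2). Here we check
that such a function exists.

\begin{prop}
For each countable limit ordinal $\al$, some $b:I_\al\times\N\to\al$ satisfies
{\rm(b1)} and {\rm(b2)}.
\end{prop}

\begin{proof}
Take an injection $\nu:I_\al\cup\{0\}\to\N\cup\{0\}$ with $\nu(0)=0$, and
extend it to all ordinals below $\al$ by the rule $\nu(\delta+1)=\nu(\delta)+1$.
The extension is finite-to-one, so we may define
\[ b(\gamma,n)=\max\{\delta<\gamma:\nu(\delta)\le\nu(\gamma)+n\}. \]
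The ordinal $b(\gamma,n)+1$ is among those competing for $b(\gamma,n+1)$, and
each $\delta<\gamma$ competes for all large $n$. This proves (b1). Suppose that
$\delta=b(\gamma',n)<\gamma<\gamma'$ with $\gamma\in I_\al$. Maximality of
$\delta$ gives $\nu(\gamma)>\nu(\gamma')+n\ge\nu(\delta)$. Hence
$\nu(\delta+1)\le\nu(\gamma)$. As $\delta+1<\gamma$, we get
$b(\gamma,1)\ge\delta+1$, which is (b2).
\end{proof}

\section{An embedding criterion}\label{emb}

The family $\A^f_1$ consists of $\emptyset$ and the sets with
$|A|\le f(\min A)$. It is closed under taking subsets. We say that $E$ has
\emph{property} (S) if there are $f\in\F$ and $c>0$ such that
\begin{equation}\label{S}
\|a\|\le c\sup_{A\in\A^f_1}\|a\chi_A\|\qquad(a\in c_{00}).
\end{equation}
Both embedding theorems of \cite{L} will be obtained by verifying this
property. As in \cite{L}, the embedding itself is evaluation on a countable
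compact set of functionals.

\begin{prop}\label{crit}
If $E$ has property {\rm(S)}, then it embeds into $C(\om^\om)$.
\end{prop}

\begin{proof}
Put $\ep=1/(2c)$. Let $W$ be the set of $y\in c_{00}$ such that $\|y\|'\le1$,
$\supp y\in\A^f_1$, and each $y_k$ is an integer multiple of $\ep2^{-k}$.
Given $a\in c_{00}$ and $A\in\A^f_1$, take a norming functional for $a\chi_A$
supported in $A$, and round each coordinate towards zero to such a multiple.
This gives $y\in W$ with $\la a,y\ra\ge\|a\chi_A\|-\ep\|a\|_\infty$. By
\eqref{S},
\[ \ep\|a\|\le\sup_{y\in W}|\la a,y\ra|\le\|a\|. \]

Give the countable set $W$ the topology of pointwise convergence. Each
coordinate takes finitely many values on $W$, so a pointwise convergent
sequence from $W$ is eventually constant in each coordinate. It follows that
$W$ is closed in a product of finite sets, and hence is compact. By the
displayed inequality and the density of $c_{00}$, $E$ embeds into $C(W)$.

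The set $W_n=\{y\in W\setminus\{0\}:\min\supp y=n\}$ is clopen in $W$, and its
members have at most $f(n)$ nonzero coordinates. A limit of distinct members
of $W$, each having at most $j$ nonzero coordinates, has at most $j-1$. Hence
$W_n^{(f(n))}=\emptyset$, and $W^{(\om)}\subseteq\{0\}$. By the
Mazurkiewicz--Sierpi\'nski theorem, $W$ is homeomorphic to a clopen subset of
$[0,\om^\om]$. So $C(W)$ embeds into $C(\om^\om)$.
\end{proof}

A norm $\rho$ on $\R^n$ is a \emph{normalized lattice norm} if it increases
with $|x|$ and $\|\cdot\|_\infty\le\rho\le\|\cdot\|_1$. Given such a norm
$\rho_n$ on each $\R^n$, and positive numbers $t_n$ decreasing to $0$, put
\begin{equation}\label{sigma}
\sigma(a)=\sup_n t_n\rho_n(a^*_1,\dots,a^*_n).
\end{equation}
If the norm of a space with a basis equals $\sigma$, then the basis is
$1$-symmetric. So the next result contains \cite[Theorem 12]{L}. Taking
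$\rho_n=\|\cdot\|_1$ covers the Marcinkiewicz sequence spaces.

\begin{thm}\label{general}
If the norm of $E$ is equivalent to a function $\sigma$ of the form
\eqref{sigma}, then $E$ has property {\rm(S)}, and so embeds into $C(\om^\om)$.
\end{thm}

\begin{proof}
Rescale so that $t_1=1$. Then $\|a\|_\infty\le\sigma(a)$. Choose $\kappa$ with
$\kappa^{-1}\|a\|\le\sigma(a)\le\kappa\|a\|$. The integers
$m_n=\lfloor1/(8t_n)\rfloor$ tend to infinity, so there is $f\in\F$ with
$f(m_n+1)\ge n$ for all $n$.

Let $a\in c_{00}$ and $\sigma(a)=1$. Pick $n$ with
$t_n\rho_n(a^*_1,\dots,a^*_n)\ge1/2$, and write $m=m_n$. Since
$\rho_n\le\|\cdot\|_1$ and $a^*_1\le1$, we have $n>2m$ and
\[ t_n\rho_n(0,\dots,0,a^*_{2m+1},\dots,a^*_n)\ge\tfrac12-2mt_n\ge\tfrac14. \]
The decreasing sequence
$z=(a^*_{m+1},a^*_{m+1},a^*_{m+2},a^*_{m+2},\dots,a^*_n,a^*_n,0,\dots)$
satisfies $z_j=a^*_{m+\lceil j/2\rceil}\ge a^*_j$ for $2m<j\le n$. Hence
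$\sigma(z)\ge1/4$.

Take $n$ indices carrying the $n$ largest values of $|a|$, and discard those
in $[1,m]$. The remaining set $A$ belongs to $\A^f_1$. At most $m$ indices
were discarded, so
\[ 2\|a\chi_A\|\ge2\|(a^*_{m+1},\dots,a^*_n,0,\dots)\|\ge\|z\|
\ge\frac1{4\kappa}\ge\frac{\|a\|}{4\kappa^2}. \qedhere \]
\end{proof}

Let $M$ be a nondegenerate Orlicz function, that is, a convex increasing
function on $[0,\infty)$ with $M(0)=0$, $M(1)=1$, and $M(t)>0$ for $t>0$. The
space $h_M$ is the completion of $c_{00}$ in the norm whose unit ball is given
by $\sum M(|a_k|)\le1$. Its unit vector basis is normalized and $1$-symmetric.
The next proof retains the splitting into levels from \cite[Lemma 15]{L}.

\begin{thm}\label{embed}
If $\lim_{t\to0}M(\eta t)/M(t)=0$ for some $\eta>0$, then $h_M$ has property
{\rm(S)}, and so embeds into $C(\om^\om)$.
\end{thm}

\begin{proof}
Necessarily $\eta<1$. Choose $1=\delta_1>\delta_2>\cdots$ tending to $0$ so
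that $M(\eta t)\le2^{1-n}M(t)$ for $t\le\delta_n$. Choose $f\in\F$ with
$f(n)M(\delta_{n+1})>1$ for all $n$.

Suppose $a\in c_{00}$ and $\sum_{k\in A}M(|a_k|)\le1$ for all $A\in\A^f_1$.
Then $\|a\|_\infty\le1$, so the sets $D_n=\{k:\delta_{n+1}<|a_k|\le\delta_n\}$
partition $\supp a$. Any $f(n)$ elements of $D_n\cap[n,\infty)$ would form a
member of $\A^f_1$ on which the sum exceeds $1$. So $D_n\cap[n,\infty)$ has
fewer than $f(n)$ elements, and it is itself in $\A^f_1$. The other elements
of $D_n$ number at most $n-1$, whence $\sum_{k\in D_n}M(|a_k|)\le n$. Therefore
\[ \sum_kM(\eta|a_k|)\le\sum_{n=1}^\infty n2^{1-n}=4. \]
By convexity, $\|a\|\le4/\eta$. This is \eqref{S} with $c=4/\eta$.
\end{proof}

\section{Norming families of finite sets}\label{supp}

We now extract an upper semicontinuous family from an embedding. Put
$\lambda_m=\|e_1+\dots+e_m\|$.

\begin{prop}\label{support}
Suppose $E$ embeds into $C(L)$, where $L$ is a countable compact Hausdorff
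space. Then $\lambda_m/m$ decreases to $0$, and there are an upper
semicontinuous family $(A_s)_{s\in L}$ and $c>0$ such that
\begin{equation}\label{norming}
\|a\|\le c\sup_{s\in L}\|a\chi_{A_s}\|\qquad(a\in c_{00}).
\end{equation}
\end{prop}

\begin{proof}
If $a$ is supported in $[1,m]$, averaging $|a|$ over the cyclic permutations of
$[1,m]$ gives $\|a\|\ge(\lambda_m/m)\|a\|_1$. So $\lambda_m/m$ is nonincreasing,
and a positive limit would make $E$ isomorphic to $\ell^1$. That is
impossible, since $C(L)$ has the separable dual $\ell^1(L)$. Thus
$\lambda_m/m\to0$. It follows that $(e_k)$ is weakly null: a functional $x'$
with $|x'(e_k)|\ge\ep>0$ for infinitely many $k$ would satisfy
$\|x'\|\lambda_m\ge\ep m$ for all $m$.

Let $T:E\to C(L)$ be bounded and linear with $\|Ta\|\ge\|a\|$, and enumerate
$L$ as $(s_j)$. Since $Te_k\to0$ pointwise, it has a subsequence $(g_n)$ with
$|g_n(s_j)|<2^{-n-1}$ for $j\le n$. The sets
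\[ A_s=\{n:|g_n(s)|\ge2^{-n-1}\} \]
are finite and form an upper semicontinuous family. By symmetry,
$\|a\|\le\|\sum a_ng_n\|\le\|T\|\,\|a\|$ for $a\in c_{00}$. Splitting
$\sum a_ng_n(s)$ according to whether $n\in A_s$, we obtain
\[ \|a\|\le\|T\|\sup_{s\in L}\|a\chi_{A_s}\|+\tfrac12\|a\|_\infty. \]
So \eqref{norming} holds with $c=2\|T\|$.
\end{proof}

\section{The two characterizations}\label{subsp}

The equivalence of (1) and (3) below is \cite[Theorems 12 and 21]{L}.

\begin{thm}\label{converse}
For a Banach space $E$ with a symmetric basis, the following are equivalent.
\begin{enumerate}
\item $E$ embeds into $C(\om^\om)$.
\item $E$ has property {\rm(S)}.
\item The norm of $E$ is equivalent to a norm $\sigma$ of the form
\eqref{sigma}.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{general} and Proposition \ref{crit} give
$(3)\Rightarrow(2)\Rightarrow(1)$. Assume (1). Apply Proposition \ref{support}
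with $L=[0,\om^\om]$, and then Theorem \ref{sets} with $\beta=1$. We obtain
$B=\{j_1<j_2<\cdots\}$ and $g\in\F$ such that $A_s\cap B\in\A^g_1$ for all $s$.
Put $f(k)=g(j_k)$. Then $\{k:j_k\in A_s\}\in\A^f_1$ for all $s$, and
\eqref{norming}, applied to $\sum a_ke_{j_k}$, gives \eqref{S}.

To deduce (3), choose $t_n\in(0,1]$ decreasing to $0$ so that
$t_{m+f(m)}\ge\lambda_m/m$ for all $m$. This is possible by Proposition
\ref{support}. Let
\[ Y_n=\{y\in c_{00}:\|y\|'\le1,\ \|y\|_\infty\le t_n,\ |\supp y|\le n\}, \]
and define $\rho_n(x)=t_n^{-1}\sup_{y\in Y_n}\la x,y\ra$ for $x\in\R^n$. Each
$\rho_n$ is a normalized lattice norm. By rearrangement,
$\sigma(a)=\sup_n\sup_{y\in Y_n}\la a,y\ra$. Thus $\sigma$ is a norm on $E$,
and $\sigma(a)\le\|a\|$.

It remains to prove $\|a\|\le c\,\sigma(a)$. By density and symmetry, we may
assume $a=a^*\in c_{00}$. Let $A\in\A^f_1$ have minimum $m$. There is $y\ge0$,
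supported in $[1,f(m)]$, with $\|y\|'\le1$ and
\[ \|a\chi_A\|\le\|(a_m,\dots,a_{m+f(m)-1},0,\dots)\|=\sum_ja_{m-1+j}\,y_j. \]
Let $z$ be the average of the translates of $y$ to the right by $0,1,\dots,m-1$
places. A sum of at most $m$ distinct coordinates of $y$ is at most
$\lambda_m$, so $\|z\|_\infty\le\lambda_m/m$. Hence $z\in Y_{m+f(m)}$. Since $a$
is decreasing, $\|a\chi_A\|\le\la a,z\ra\le\sigma(a)$. Now apply \eqref{S}.
\end{proof}

For Orlicz spaces we need one more lemma.

\begin{lem}\label{greedy}
Let $(A_s)_{s\in L}$ be upper semicontinuous, and let $V$ be the set of terms
of a positive null sequence. There are $w_n\in V$ such that
$\sum_nw_n=\infty$ and $\sum_{n\in A_s}w_n<1$ for all $s\in L$.
\end{lem}

\begin{proof}
Suppose $w_1,\dots,w_{n-1}$ have been chosen so that
\[ \mu_n:=\max_{s\in L}\sum_{k\in A_s,\ k<n}w_k<1, \]
starting from $\mu_1=0$. Let $w_n$ be the largest element of $V$ less than
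$1-\mu_n$. Then $\mu_{n+1}<1$, and the construction continues. As each $A_s$
is finite, $\varphi(s):=\sum_{n\in A_s}w_n<1$ for all $s$.

Suppose $\sum w_n<\infty$. Then $\varphi=\sum_nw_n\chi_{\{s\,:\,n\in A_s\}}$ is
a uniform limit of upper semicontinuous functions, so it attains a maximum
$\mu<1$ on $L$. Fix $v\in V$ with $v<1-\mu$. Since $\mu_n\le\mu$, we have
$w_n\ge v$ for all $n$, a contradiction.
\end{proof}

We conclude with \cite[Theorem 24]{L}.

\begin{thm}\label{last}
For a nondegenerate Orlicz function $M$, the following are equivalent.
\begin{enumerate}
\item $\lim_{t\to0}M(\eta t)/M(t)=0$ for some $\eta>0$.
\item $h_M$ embeds into $C(\om^\om)$.
\item $h_M$ embeds into $C(\al)$ for some countable ordinal $\al$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{embed} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is
trivial. Assume (3), and take $(A_s)$ and $c$ from Proposition \ref{support}.
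We show that (1) holds with $\eta=1/c$. If not, there are $\theta>0$ and a
positive null sequence $(u_j)$ with $M(u_j/c)\ge\theta M(u_j)$ for all $j$.
Lemma \ref{greedy}, with $V=\{M(u_j):j\in\N\}$, gives numbers $a_n$, each
equal to some $u_j$, such that
\[ \sum_nM(a_n)=\infty\qquad\text{and}\qquad
\sum_{n\in A_s}M(a_n)<1\quad(s\in L). \]
By \eqref{norming}, $\|(a_1,\dots,a_m,0,\dots)\|\le c$ for every $m$. Hence
\[ \theta\sum_{n\le m}M(a_n)\le\sum_{n\le m}M(a_n/c)\le1 \]
for every $m$, which contradicts the divergence of $\sum M(a_n)$.
\end{proof}

\end{document}
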